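# The optimal rate of universality for the number of $p$-adic roots of a random polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmueli proved that the $d$-th factorial moment of the number of unit roots in $\mathbb Q_p$ of a random polynomial of degree $n$ converges to a universal constant, for $d=O(\log n)$, with error at best $O(n^{-1/4+\varepsilon})$. Under the same hypothesis we obtain the error $O(A^{-d}n^{-3/4})$ for every fixed $A$, uniformly for $d\le cn$. For identically distributed coefficients we determine the second-order term. It shows that the exponent $3/4$ is optimal for every $p$ and every $d\ge1$.

## 1. Introduction

Fix a prime $p$ and put $U=\mathbb Z_p^\times$. Let $f=\sum_{i=0}^n\xi_iX^i$, $n\ge2$, have independent coefficients in $\mathbb Z_p$ such that, for some $0<\tau<1$,
$$\sum_{a \bmod p}\mathbb P(\xi_i\equiv a \bmod p)^2\le 1-\tau\qquad(1\le i\le n-1).\tag{1}$$
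The laws of $\xi_0$ and $\xi_n$ are arbitrary. Let $R(f)$ be the number of distinct roots of $f$ in $U$, with $R(0)=0$. If $f$ is monic and conditioned on $p\nmid\xi_0$, as in [9], then $R(f)$ counts all its roots in $\mathbb Q_p$.

### Previous results

Shmueli [9], extending his result for the mean [8], proved in the monic setting that
$$\mathbb E\binom{R(f)}d=\gamma(d)+O(n^{-C+\varepsilon})\quad\text{if}\quad\limsup\frac d{\log n}<\frac1{16\log p}.\tag{2}$$
Here $C\le1/4$, with equality when $d=o(\log n)$. The constants $\gamma(d)$ come from the computations of Bhargava, Cremona, Fisher and Gajović [1]. For example, $\gamma(1)=(p-1)/(p+1)$.

Shen [6] proved universality of joint root counts of any fixed order, in arbitrary finite extensions of $\mathbb Q_p$, and posed the problem of determining the optimal sparse regime and the rates of convergence. In [7] he found the sharp sparsity thresholds. If no coefficient takes any residue modulo $p$ with probability above $1-\alpha_n$, then convergence in law holds when $n\alpha_n\to\infty$, and the $d$-th moment converges when $n\alpha_n-d\log n\to\infty$. These theorems give no rate. To my knowledge, (2) is the best previous quantitative result.

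### New results

Let $(\pi_r)$ be the law of the sum of $p-1$ independent copies of the number of zeros in $p\mathbb Z_p$ of a Haar-random element of $\mathbb Z_p[[T]]$. Define $\gamma(d)=\sum_r\pi_r\binom rd$. Comparing Theorem 1 with (2) for fixed $d$ shows that these are Shmueli's constants. Put $N=\tau n$.

**Theorem 1.** *Assume (1) and let $A\ge2$. There are $c,C>0$, depending only on $p$ and $A$, such that*
$$\sum_{r\ge0}A^{\min(r,cN)}\,\bigl|\mathbb P(R(f)=r)-\pi_r\bigr|\le CN^{-3/4}\tag{3}$$
*and, for every $d\ge0$,*
$$\Bigl|\mathbb E\binom{R(f)}d-\gamma(d)\Bigr|\le CA^{-d}N^{-3/4}+C\binom nd e^{-cN}.\tag{4}$$
*Consequently there is $c'=c'(p,A,\tau)>0$ such that*
$$\mathbb E\binom{R(f)}d=\gamma(d)+O_{p,A,\tau}\bigl(A^{-d}n^{-3/4}\bigr)\qquad(0\le d\le c'n).\tag{5}$$

In particular, the total variation distance is $O_p((\tau n)^{-3/4})$. Taking $\tau=\alpha_n$ gives a rate throughout Shen's range $n\alpha_n\to\infty$.

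**Theorem 2.** *Fix $d\ge1$ and $\tau$. Assume (1), and that $\xi_1,\dots,\xi_{n-1}$ are identically distributed. Then*
$$\mathbb E\binom{R(f)}d=\gamma(d)+\sum_{\epsilon=\pm1}\sum_{j\ge1}w_d(j)\Bigl(\mathbb P\bigl(p^j\mid f(\epsilon)\bigr)-p^{-j}\Bigr)+O\bigl(n^{-3/4-1/400}\bigr).$$
*The numbers $w_d(j)$ depend only on $p,d,j$. As $j\to\infty$,*
$$w_d(j)=(b_d(j)+o(1))\,p^{-j/2},$$
*where $b_d(j)>0$ depends on $j$ only through its parity. For $d=1$ it equals $(p-1)/(p+1)$ for even $j$ and $(p-1)/\sqrt p$ for odd $j$.*

**Corollary 3.** *Fix $d\ge1$. In both cases below,*
$$\mathbb E\binom{R(f)}d-\gamma(d)=(4+o(1))\sum_{j\ge1}b_d(j)\,p^{-3j/2}\,\Theta(n/p^{2j}),$$
*and this difference has exact order $n^{-3/4}$.*

*(i) The variables $\xi_1,\dots,\xi_{n-1}$ have a fixed law on $\mathbb Z$ with mean $0$ and finite variance $\sigma^2$, not supported on a coset of a proper subgroup, and $\xi_0,\xi_n\in\{-1,0,1\}$. Here $\Theta(t)=\sum_{l\ge1}e^{-2\pi^2\sigma^2l^2t}$, and the difference is positive for large $n$.*

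*(ii) The prime $p$ is odd, $\xi_0,\dots,\xi_{n-1}$ are uniform on $\{\pm1\}$, and $\xi_n=1$. Here $\Theta(t)=\sum_{l\ge1}(-1)^{l(n+1)}e^{-\pi^2l^2t/2}$, and the difference has sign $(-1)^{n+1}$ for large $n$.*

Thus the exponent in Theorem 1 is optimal. A restriction $d\le c'n$ is also necessary, because of rare totally split polynomials (compare [7]). Let $P$ be monic of degree $n$ with $n$ distinct roots in $U$, and add independent Bernoulli$(1/3)$ variables to its inner coefficients. Then
$$\mathbb E\binom{R(f)}{\lfloor n/2\rfloor}\ge(2/3)^{n-1}\binom n{\lfloor n/2\rfloor}\to\infty.$$

We do not treat proper extensions of $\mathbb Q_p$. We also do not optimize $c$ in (4), so we do not recover the constant in Shen's moment threshold.

### Method

The values of $f$ are in general equidistributed only modulo $p^k$ with $p^k$ below $\sqrt N$, whereas the proof needs precision $N^{4/5}$. We show that the root count has Fourier decay of exponent $3/2$ (§2). Outside a small set, its high frequencies come from evaluation at a single point. Two essentially different points cannot both obstruct equidistribution (§4).

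The basic Fourier bound and the use of linear recurrences in §3 are standard; see [2, 3, 9]. Lifting small residues to the integers, as in §§4 and 6, is an idea going back to Konyagin [4]. The role of $\pm1$ parallels the theorem of Peled, Sen and Zeitouni on double roots [5].

Implied constants depend only on $p$ and $A$ unless indicated. Theorem 1 is immediate for bounded $N$, since $(\pi_r)$ has all exponential moments by (6) below. We therefore assume that $N$ is large.

## 2. The limit model and its Fourier transform

Let $v$ be the $p$-adic valuation. With $\zeta$ running over the $(p-1)$-th roots of unity in $\mathbb Z_p$, put
$$\mathcal A=\prod_\zeta\mathbb Z_p[[X-\zeta]],\qquad J=\prod_\zeta(p,X-\zeta).$$
Let $\mu$ be Haar probability measure on $\mathcal A$. The ring $\mathbb Z_p[X]$ is dense in $\mathcal A$, and $|\mathcal A/J^k|=p^{(p-1)k(k+1)/2}$.

Each $g\in\mathcal A$ defines a function on $U$, with Taylor coefficients $g_j(x)=g^{(j)}(x)/j!$. For fixed $x$, these are independent and Haar distributed under $\mu$. We have $g\in J^k$ exactly when $v(g_j(x))\ge k-j$ for all $j$ and $x$.

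Let $R(g)$ count the zeros of $g$ in $U$, with $R(g)=0$ if a component of $g$ vanishes. The law of $R$ under $\mu$ is $(\pi_r)$.

Let $\nu(g)$ be the supremum of those $m$ for which some component of $g$ lies in $(p,X-\zeta)^m$. Dividing out zeros gives $R\le(p-1)\nu$. If $x$ is fixed and an event $E$ depends only on $g(x)$ and $g'(x)$, then
$$\int_EB^{\nu}\,d\mu\ll_B\mu(E)\qquad(B\ge1).\tag{6}$$
To see this, choose representatives $y$ of the nonzero residue classes, one of them $x$. If $\nu\ge m\ge2$, then for one of these $y$ we have $v(g_j(y))\ge m-j$ for $2\le j<m$. This event is independent of $E$ and has probability at most $p\cdot p^{-(m-1)(m-2)/2}$.

We use Hensel's lemma for integral power series on their discs of convergence. If $v(\varphi(y))>2v(\varphi'(y))$, there is a unique zero $y^*$ with $v(y^*-y)>v(\varphi'(y))$, and
$$v(y^*-y)=v(\varphi(y))-v(\varphi'(y)).$$
Applying this in both directions gives the following.

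**Stability.** *Let $k\ge2$, and suppose that $\varphi\equiv\psi\pmod{p^k}$ and $\varphi'\equiv\psi'\pmod{p^{k-1}}$ pointwise. If each of the two series has derivative of valuation less than $k/2$ at each of its zeros, then they have equally many zeros.*

In particular, the number of zeros in a compact open set is locally constant at a series whose zeros there are simple.

For $k\ge2$, let $S_k$ be the set of $g$ for which some $x\in U$ satisfies
$$v(g(x))\ge k,\qquad v(g'(x))\ge k/2.$$
This condition depends only on $g\bmod J^k$ and on $x\bmod p^{\lceil k/2\rceil}$. By stability, $R$ is constant on each coset of $J^k$ outside $S_k$. A union bound over $x$ and (6) give
$$\int_{S_k}B^\nu\,d\mu\ll_Bp^{-k}.\tag{7}$$
All these statements also hold for a single factor of $\mathcal A$.

A *frequency* is a continuous homomorphism $\lambda:\mathcal A\to\mathbb Q_p/\mathbb Z_p\subset\mathbb R/\mathbb Z$. Write $|\lambda|$ for its order, $e(t)=e^{2\pi it}$, and
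$$\widehat F(\lambda)=\int F(g)\,e(-\lambda(g))\,d\mu(g).$$
Call a function or set *invariant* if it is preserved by multiplication by units of $\mathcal A$ and by the substitutions $X\mapsto X+t$, $t\in p\mathbb Z_p$. These maps preserve $\mu$. Both $R$ and $S_k$ are invariant.

**Lemma 4.** *If $G\in L^2(\mu)$ is invariant, then $|\widehat G(\lambda)|\ll\|G\|_2/|\lambda|$.*

*Proof.* The function $\widehat G$ is constant on orbits of the group generated by these maps. By Parseval's identity, it suffices to show that a frequency of order $p^j>1$ has an orbit of size $\gg p^{2j}$. Restrict $\lambda$ to a factor $\Lambda=\mathbb Z_p[[T]]$ on which it still has order $p^j$.

The ideal $I=\{g\in\Lambda:\lambda(g\Lambda)=0\}$ satisfies $I\cap\mathbb Z_p=p^j\mathbb Z_p$. Multiplication by units produces $(1-1/p)|\Lambda/I|$ distinct frequencies, all with the same ideal $I$.

The translations preserving $I$ form a group $p^b\mathbb Z_p$ with $1\le b\le j$. So translations produce $p^{b-1}$ different ideals of the same index.

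If $\alpha+\beta T\in I$ with $\alpha,\beta\in\mathbb Z_p$, translation by $p^b$ gives $\beta p^b\in I$, so $p^{j-b}\mid\beta$. Hence the elements $\alpha+\beta T$ with $0\le\alpha<p^j$ and $0\le\beta<p^{j-b}$ are distinct modulo $I$. The orbit therefore has at least $(1-1/p)\,p^{2j-b}\,p^{b-1}$ elements. ∎

**Proposition 5.** *If $F=\phi(R)$ with $|\phi(r)|\le A^r$, then $|\widehat F(\lambda)|\ll|\lambda|^{-3/2}$.*

*Proof.* By (6), $\|F\|_1\ll1$, so we may assume $|\lambda|=p^j$ with $j\ge3$. Then $\lambda$ is nonzero on $J^{j-1}$. The function $F-F1_{S_{j-1}}$ is constant on cosets of $J^{j-1}$, so its Fourier coefficient at $\lambda$ vanishes. Apply Lemma 4 to $F1_{S_{j-1}}$, whose $L^2$ norm is $\ll p^{-j/2}$ by (7). ∎

## 3. The random polynomial at precision $\sqrt N$

Let $H_k$ be the group of frequencies vanishing on $J^k$. Note that $p^bH_k\subset H_{k-b}$ for $0\le b\le k$. Put
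$$k_0=\lfloor\tfrac12\log_pN\rfloor,\qquad H=H_{k_0}.$$
Let $\xi_i'$ be an independent copy of $\xi_i$, and put $\eta_i=\xi_i-\xi_i'$. By (1), $\mathbb P(\eta_i\in U)\ge\tau$ for $1\le i\le n-1$. With $\|\cdot\|$ the distance to $\mathbb Z$, define
$$\lambda_i=\lambda(X^i),\qquad\Phi(\lambda)=\mathbb E\,e(\lambda(f)),\qquad Q(\lambda)=\sum_{i=1}^{n-1}\mathbb E\|\eta_i\lambda_i\|^2.$$
Independence, the bound $\cos2\pi t\le1-8\|t\|^2$ and the triangle inequality give
$$|\Phi(\lambda)|\le e^{-4Q(\lambda)},\qquad Q(\lambda-\lambda')\le2Q(\lambda)+2Q(\lambda').$$

**Lemma 6.**

*(a) If $\lambda\in H_k$ has order $p^j>1$ and $n>pk$, then $\lambda_i\ne0$ for at least $n/(2p(k-j+1))$ indices $1\le i\le n-1$.*

*(b) If $\lambda\in H$ has order $p^{k_0-a}>1$, then $Q(\lambda)\ge p^{a-1}/2$.*

*(c) For every coset $\mathcal H$ of $H$ in the group of all frequencies, $\sum_{\lambda\in\mathcal H}e^{-Q(\lambda)}\ll_p1$.*

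*Proof.* (a) The nonzero frequency $p^{j-1}\lambda$ kills all multiples of $(X^{p-1}-1)^{k-j+1}$. So the sequence $p^{j-1}\lambda_i$ satisfies a linear recurrence of order $L=(p-1)(k-j+1)$, with extreme coefficients $\pm1$. It is not identically zero, because polynomials are dense. Hence it has no $L$ consecutive zeros. Finally, $\lfloor(n-1)/L\rfloor\ge n/(2L)$.

(b) Each nonzero $\lambda_i$ contributes at least $\tau|\lambda|^{-2}$ to $Q(\lambda)$. By (a) and $N\ge p^{2k_0}$,
$$Q(\lambda)\ge\frac{p^{2a}}{2p(a+1)}\ge\frac{p^{a-1}}2.$$

(c) We claim that, for every $a\ge0$, at most $|H_a|$ elements of $\mathcal H$ satisfy $Q<p^{a-1}/8$. This is trivial for $a\ge k_0$. Otherwise, (b) shows that the difference of two distinct such elements has order greater than $p^{k_0-a}$. Multiplication by $p^{k_0-a}$ therefore maps them injectively into a coset of $H_a$, which proves the claim. The sum is thus at most
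$$1+\sum_{a\ge1}p^{(p-1)a(a+1)/2}e^{-p^{a-2}/8}\ll_p1.\qquad∎$$

Part (c) and Fourier inversion give a constant $C_0=C_0(p)$ such that
$$\mathbb P(f\in E)\le C_0\,\mu(E)\quad\text{for every union $E$ of cosets of }J^{k_0}.\tag{8}$$

**Lemma 7.** *For every $B>1$ there is $c=c(p,B)>0$ such that $\mathbb P(R(f)\ge r)\ll_BB^{-r}$ for $0\le r\le cN$.*

*Proof.* Choose an integer $a\ge1$ with $C_0\,p^{-a(a+1)/2}\le B^{-p^2a}$. We may assume $r\ge pa$. Let $q$ be the largest power of $p$ with $paq\le r$.

If $R(f)\ge r$, then $f\in(p,X-\zeta)^{aq}$ for some $\zeta$. Replacing $f(X)$ by $f(\zeta X)$ preserves (1), so it suffices to treat $\zeta=1$. Since $(p,X-1)^q\subset(p,X^q-1)$, we then have $f\in(p,X^q-1)^a$.

Write $f=\sum_{0\le j<q}X^jP_j(X^q)$. As $\mathbb Z_p[X]$ is free over $\mathbb Z_p[X^q]$ with basis $1,\dots,X^{q-1}$, every $P_j(Y)$ lies in $(p,Y-1)^a$.

The $P_j$ are independent and satisfy (1), with formal degrees $n_j$ such that $\tau n_j\ge N/q-2\ge1/c-2$. For small $c$, (8) applies to each of these events. The probability is therefore at most
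$$\bigl(C_0\,p^{-a(a+1)/2}\bigr)^q\le B^{-p^2aq}\le B^{-r}.\qquad∎$$

## 4. Beyond precision $\sqrt N$

Put
$$h=\lfloor\tfrac4{25}\log_pN\rfloor,\qquad\kappa=3h+4,\qquad K=5h+2.$$
Then $p^\kappa\asymp N^{12/25}$ and $p^K\asymp N^{4/5}$. For large $N$ we have $h\ge2$, $\kappa\le k_0\le K$ and $p^K\le n/4$.

### One further value determines the root count

**Proposition 8.** *There is an invariant set $\mathcal G\subset\mathcal A$ with $\mu(\mathcal G^c)\ll p^{-5h}$ and the following property. For each coset $\mathcal C$ of $J^\kappa$ there is $x_{\mathcal C}\in U$ such that, for $g\in\mathcal C$, the residue $g(x_{\mathcal C})\bmod p^K$ determines whether $g\in\mathcal G$ and, if so, determines $R(g)$.*

*Proof.* Call $x$ a *$k$-point* of $g$ if $p^k$ divides both $g(x)$ and $g'(x)$. Let $\mathcal G$ be the complement of the union of three invariant sets:

- $\mathcal E_1$: for some $x$, the series $g(x+p^hY)$ is divisible by $p^{3h}$;
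- $\mathcal E_2$: $g$ has two $3h$-points that are incongruent modulo $p^h$;
- $\mathcal E_3$: $g$ has a $5h$-point.

*Step 1: the measures.* Union bounds over $x\bmod p^h$ and $x\bmod p^{5h}$ give
$$\mu(\mathcal E_1)\le p^hp^{-3h-2h-h},\qquad\mu(\mathcal E_3)\le p^{5h}p^{-10h}.$$

For $0\le t<h$, let $Z_t(g)\subset U^2$ be the set of pairs $(x,y)$ of $3h$-points with $v(y-x)=t$. Fix $(x,y)$ with $z=y-x$ of valuation $t$. If $t\ge1$, condition on the $g_j(x)$ with $j\ge4$. The affine map
$$(g_0(x),\dots,g_3(x))\mapsto(g(x),g'(x),g(y),g'(y))$$
has determinant $z^4$, so $(x,y)\in Z_t(g)$ with probability at most $p^{4t-12h}$. For $t=0$ the same bound follows from independence of the components. Hence
$$\int\operatorname{vol}Z_t(g)\,d\mu(g)\le p^{3t-12h}.$$

Now suppose $(x,y)\in Z_t(g)$, and put $s=\min(2t,3h-2t)\le3h/2$. For $t\ge1$, Taylor expansion gives
$$3g(y)-zg'(y)\equiv3g(x)+2zg'(x)+z^2g_2(x)\pmod{z^4}.$$
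Thus $v(g_2(x))\ge s$, and symmetrically $v(g_2(y))\ge s$. These bounds are trivial for $t=0$. By Taylor expansion again, every pair congruent to $(x,y)$ modulo $p^{3h-s}$ lies in $Z_t(g)$. Therefore
$$\mu(Z_t\ne\emptyset)\le p^{3t-12h}\,p^{2(3h-s)}=\max(p^{-6h-t},\,p^{7t-12h}).$$
Summing over $t<h$ gives $\mu(\mathcal E_2)\ll p^{-5h}$.

*Step 2: local forms.* The sets $\mathcal E_1,\mathcal E_2$ are unions of cosets of $J^\kappa$, and all elements of a coset have the same $3h$-points. So we need only consider a coset $\mathcal C$ disjoint from $\mathcal E_1\cup\mathcal E_2$.

For a disc $D=a+p^h\mathbb Z_p\subset U$ and $g\in\mathcal C$, write
$$g(a+p^hY)=p^m\varphi_g(Y),\qquad\varphi_g\not\equiv0\pmod p.$$
Then $m<3h$, so the reduction of $\varphi_g$ has degree at most two. Both $m$ and $\varphi_g\bmod p^{\kappa-m}$ are independent of $g\in\mathcal C$, and $\kappa-m\ge5$.

Suppose the reduction of $\varphi=\varphi_g$ has degree two. Then $v(\varphi'')=v(2)\le1$ on $\mathbb Z_p$. Whenever $v(\varphi'(y))\ge3$, Hensel's lemma for $\varphi'$ and Taylor expansion give $y^*$ with
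$$\varphi'(y^*)=0,\qquad v(y^*-y)\ge v(\varphi'(y))-1,\qquad v(\varphi(y^*)-\varphi(y))\ge2v(\varphi'(y))-2.\tag{9}$$

*Step 3: discs without a $3h$-point.* In such a disc, every zero $y$ of every $\varphi_g$ satisfies $2v(\varphi_g'(y))<\kappa-m$. Otherwise the reduction has a double root, and (9) produces a $(\kappa-2)$-point of $g$ in $D$. By stability, the number of zeros in $D$ is constant on $\mathcal C$.

If there is no $3h$-point at all, then $\mathcal C\subset\mathcal G$ and we are done. Otherwise exactly one disc $D$ contains $3h$-points.

*Step 4: the remaining disc.* Take the centre $a$ to be a $3h$-point. Then $v(\varphi_g(0))\ge3h-m\ge1$ and $v(\varphi_g'(0))\ge4h-m\ge3$. So the reduction of $\varphi_g$ is a nonzero multiple of $Y^2$. By (9), one fixed element of $\mathcal C$ has a critical point in $D$ that is a $3h$-point. Call it $x_{\mathcal C}$, and from now on take $a=x_{\mathcal C}$.

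For every $g\in\mathcal C$ we have $v(g'(x_{\mathcal C}))\ge\kappa-1$, so $v(\varphi_g'(0))\ge4h+3-m$. By (9), $\varphi_g$ has a critical point $y_g$ with $v(y_g)\ge5$, and $b_g=p^m\varphi_g(y_g)$ satisfies
$$v\bigl(b_g-g(x_{\mathcal C})\bigr)\ge8h+4-m\ge K.\tag{10}$$
Write
$$\varphi_g(y_g+Y)=\beta+Y^2V(Y),\qquad\beta=p^{-m}b_g\in p\mathbb Z_p.$$
The reduction of $V$ is a nonzero constant, and $V\bmod p^3$ is independent of $g$. At $y\in p\mathbb Z_p$, the derivative of $\beta+Y^2V(Y)$ has valuation exactly $v(y)+v(2)$.

We claim that $g\in\mathcal E_3$ if and only if $v(b_g)\ge5h$. If $v(b_g)\ge5h$, the critical point is a $5h$-point. Conversely, a $5h$-point lies in $D$. Its coordinate $Y=y$ is divisible by $p$, because $p\mid\beta+y^2V(y)$. The condition on the derivative then gives $v(y)\ge6h-m-1$. The condition on the value now gives $v(\beta)\ge5h-m$, as claimed.

Finally, suppose $v(b_g)<5h$. Then $b_g\bmod p^K$ determines $v(\beta)$ and the unit part of $\beta$ modulo $p^3$. If $v(\beta)$ is odd, there are no zeros in $D$. If $v(\beta)=2w$, then $w\ge1$, and the zeros correspond to the zeros in $\mathbb Z_p$ of
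$$p^{-2w}\beta+Z^2V(p^wZ).$$
These zeros are units, at which the derivative has valuation $v(2)\le1$. By stability, their number is determined by this series modulo $p^3$. Together with (10), this proves the proposition. ∎

### Counting the relevant frequencies

For $\theta\in\mathbb Q_p/\mathbb Z_p$ and $x\in U$, let $\theta\,\mathrm{ev}_x$ be the frequency $g\mapsto\theta g(x)$. Define
$$\mathcal X=\{\theta\,\mathrm{ev}_x+\psi:\ p^K\theta=0,\ x\in U,\ \psi\in H_\kappa\}\subset H_K.$$
By Proposition 8, every function $\phi(R)1_{\mathcal G}$ is a finite linear combination of the characters $e(\lambda(\cdot))$ with $\lambda\in\mathcal X$.

If $\theta$ has order at most $p^\kappa$, then $\lambda=\theta\,\mathrm{ev}_x+\psi$ lies in $H_\kappa$. If $\theta$ has order $p^k>p^\kappa$, then $\lambda\in H_k$, and $\lambda$ and all the $\lambda_i$ have order exactly $p^k$. Also $|\mathcal X|\le|H_K|=\exp(O(\log^2N))$.

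**Lemma 9.** *For $k_0<k\le K$,*
$$\sum_{\lambda\in\mathcal X,\ |\lambda|=p^k}|\Phi(\lambda)|\ll p^kN^{-1/2}.$$

*Proof.* Frequencies with $Q>N^{1/6}$ contribute $O(1)$ in total. Take two of the remaining ones, $\lambda$ and $\tilde\lambda$, with evaluation points $x$ and $\tilde x$. Put $q_0=(p-1)p^{\kappa-1}$. We claim that
$$(x/\tilde x)^{q_0}\equiv1\pmod{p^k}.\tag{11}$$

Suppose not. The left side is $1$ modulo $p^\kappa$. Taking successive $p$-th powers, we find a multiple $q<p^k$ of $q_0$ with $v(x^q-\tilde x^q)=k-1$. Since $X^q\equiv1\equiv x^q\equiv\tilde x^q\pmod{J^\kappa}$, for all $i$ we have
$$\lambda_{i+q}=x^q\lambda_i,\qquad\tilde\lambda_{i+q}=\tilde x^q\tilde\lambda_i.$$
For any $u,u'\in U$, represent $u\lambda_i,\ u\tilde\lambda_i,\ u'\lambda_{i+q},\ u'\tilde\lambda_{i+q}$ by fractions in $[-\frac12,\frac12]$ with denominator $p^k$. Call their numerators $a,\tilde a,a',\tilde a'$. Modulo $p^k$, the integer $a'\tilde a-a\tilde a'$ is a unit times $x^q-\tilde x^q$. It is therefore a nonzero multiple of $p^{k-1}$, and so
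$$a^2+\tilde a^2+a'^2+\tilde a'^2\ge2p^{k-1}.$$
Thus $m_i=\min_{u\in U}(\|u\lambda_i\|^2+\|u\tilde\lambda_i\|^2)$ satisfies $m_i+m_{i+q}\ge2p^{-k-1}$. It follows that
$$Q(\lambda)+Q(\tilde\lambda)\ge\tau\sum_{i=1}^{n-1}m_i\ge\tau(n-1-q)p^{-k-1}\gg N^{1/5}.$$
This is a contradiction for large $N$, which proves (11).

Write $x/\tilde x$ as a root of unity times $1+y$, with $y\in2p\mathbb Z_p$. Then (11) says $v(y)\ge k-\kappa+1$. As $\kappa\le k_0$, the evaluation points occupy at most $p$ classes modulo $p^{k-k_0+1}$.

For $g\in J^{k_0}$ and $z\in p\mathbb Z_p$, we have $v(g(x))\ge k_0$ and $v(g(x+z)-g(x))\ge k_0-1+v(z)$. So the restriction of $\lambda$ to $J^{k_0}$ depends only on $p^{k_0}\theta$ and on $x\bmod p^{k-k_0+1}$. Our frequencies therefore lie in at most $p^{k-k_0+1}$ cosets of $H$. Apply Lemma 6(c) to each coset. ∎

## 5. Proof of Theorem 1

By Lemma 6(b), $|\lambda|^{-1}\ll N^{-1/2}Q(\lambda)$ for $0\ne\lambda\in H$. For $s\in\{1,3/2\}$, Lemma 6(c) therefore gives
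$$\sum_{0\ne\lambda\in H}|\lambda|^{-s}|\Phi(\lambda)|\ll N^{-s/2}\sum_{\lambda\in H}Q(\lambda)^se^{-4Q(\lambda)}\ll N^{-s/2}.$$
The elements of $\mathcal X$ outside $H$ are covered by Lemma 9. Hence
$$\sum_{0\ne\lambda\in\mathcal X}\frac{|\Phi(\lambda)|}{|\lambda|}\ll N^{-1/2}\log N,\qquad\sum_{0\ne\lambda\in\mathcal X}\frac{|\Phi(\lambda)|}{|\lambda|^{3/2}}\ll N^{-3/4}.\tag{12}$$

The invariant function $1_{\mathcal G^c}=1-1_{\mathcal G}$ is a combination of characters from $\mathcal X$. By Lemma 4 and (12),
$$\mathbb P(f\notin\mathcal G)\ll N^{-4/5}+N^{-2/5}N^{-1/2}\log N\ll N^{-4/5}.\tag{13}$$

Take $c$ from Lemma 7 with $B=A^{101}$. Let $F=\phi(R)$, where $|\phi(r)|\le A^r$ for all $r$ and $|\phi(r)|\le A^{cN}$ for $r\le n$. We claim that
$$\mathbb EF(f)=\int F\,d\mu+\sum_{0\ne\lambda\in\mathcal X}\widehat F(\lambda)\Phi(\lambda)+O(N^{-79/100}).\tag{14}$$

Define $r_0$ by $A^{r_0}=N^{1/100}$, and put $G=F\,1_{R\le r_0}1_{\mathcal G}$. Lemma 7 gives
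$$\mathbb E\bigl[|F(f)|1_{R(f)>r_0}\bigr]\ll\sum_{r>r_0}A^{-100r}+A^{-100cN}\ll N^{-1}.$$
Together with (13), this yields
$$\mathbb EF(f)=\mathbb EG(f)+O(N^{-79/100})=\sum_{\lambda\in\mathcal X}\widehat G(\lambda)\Phi(\lambda)+O(N^{-79/100}).$$
By (6), $\|F1_{R>r_0}\|_2\le A^{-100r_0}\|A^{101R}\|_2\ll N^{-1}$. Hence
$$\|F-G\|_1\ll N^{-79/100},\qquad\|F-G\|_2\ll N^{-39/100}.$$
Since $F-G$ is invariant, Lemma 4 and (12) show that replacing $\widehat G$ by $\widehat F$ costs $O(N^{-79/100})$. This proves (14).

By Proposition 5 and (12), the sum in (14) is $O(N^{-3/4})$. Taking $\phi(r)=\pm A^{\min(r,cN)}$, with the appropriate signs, proves (3).

For (4), use (3) with $A+1$ in place of $A$, together with $\binom rd\le A^{-d}(A+1)^r$. The values $r\le cN$ contribute $O(A^{-d}N^{-3/4})$ to the difference. The values $r>cN$ contribute $O(A^{-d}N^{-1})$ to $\gamma(d)$, by (6). By Lemma 7, their contribution to $\mathbb E\binom{R(f)}d$ is at most
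$$\binom nd\mathbb P(R(f)>cN)\ll\binom nde^{-cN}.$$
Both (3) and (4) remain true when $c$ is decreased, so one value of $c$ serves for both.

Finally, $A^d\binom nd\le(eAn/d)^d\le e^{c\tau n/2}$ for $1\le d\le c'n$, if $c'$ is small enough. This gives (5). ∎

## 6. The second-order term

In this section constants may also depend on $d$ and $\tau$, so $N\asymp n$. Put $F=\binom Rd$. For large $n$, formula (14) applies to $F$ with $A=2$.

### Only $\pm1$ contribute

Let $\alpha=1/200$. By Proposition 5 and Lemma 9, the frequencies in (14) with $|\lambda|>n^{1/2+\alpha}$ contribute $O(n^{-3/4-\alpha/2})$. Those with $Q(\lambda)>n^\alpha$ contribute less than any power of $n$. We show that every remaining $\lambda$ has the form $\theta'\mathrm{ev}_{\pm1}$.

Write $|\lambda|=p^k$. Since the $\eta_i$ have a common law, there is $u\in U$ with
$$Q_u(\lambda):=\sum_{i=1}^{n-1}\|u\lambda_i\|^2\le Q(\lambda)/\tau\ll n^\alpha.$$
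On the other hand, by Lemma 6(a), every nonzero $\psi\in H_K$ with $p^\kappa\psi=0$ satisfies
$$Q_u(\psi)\gg np^{-2\kappa}/\log n\gg n^{8\alpha}/\log n.\tag{15}$$
Hence $k>\kappa$. Let $x$ be an evaluation point of $\lambda$, and write $u\lambda_i=a_i/p^k$ with $|a_i|\le p^k/2$. The integers $a_i$ are prime to $p$, and
$$a_{i+1}\equiv xa_i\pmod{p^{k-\kappa}},\qquad n-1\le\sum_{i=1}^{n-1}a_i^2\ll p^{2k}n^\alpha\le n^{1+3\alpha}.$$
In particular, $p^{k-\kappa}\gg n^{7\alpha/2}$.

By averaging, there is a block of $L=\lceil\log_2n\rceil$ consecutive indices on which
$$a_i^2\ll Lp^{2k}n^{\alpha-1}\ll n^{3\alpha}\log n.$$
Within this block, $a_ia_{i+2}-a_{i+1}^2$ is divisible by $p^{k-\kappa}$ and is smaller than it in absolute value. So it vanishes, and the block is a geometric progression. Its $L$ terms are nonzero integers of absolute value below $2^{L-1}$, so its ratio is some $\epsilon=\pm1$. Thus $x\equiv\epsilon\pmod{p^{k-\kappa}}$.

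Take $i$ in the block and put $\lambda'=(\epsilon^i\lambda_i)\,\mathrm{ev}_\epsilon\in H_K$. Then $p^\kappa(\lambda-\lambda')=0$, and
$$Q_u(\lambda')=(n-1)a_i^2p^{-2k}\ll n^\alpha\log n.$$
So $Q_u(\lambda-\lambda')\ll n^\alpha\log n$, and (15) forces $\lambda=\lambda'$.

We may now restore all nonzero frequencies $\theta\,\mathrm{ev}_{\pm1}$ within the same error. Indeed, those of order $p^k>p^{k_0}$ lie in at most $2p^{k-k_0}$ cosets of $H$, so they satisfy the bound of Lemma 9 even for $k>K$. The two families share a nonzero frequency only when $p=2$ and $\theta=1/2$, and its contribution is exponentially small.

By Proposition 5, the series
$$W(a)=\sum_{\theta\in\mathbb Q_p/\mathbb Z_p}\widehat F(\theta\,\mathrm{ev}_1)\,e(\theta a)\qquad(a\in\mathbb Z_p)$$
converges absolutely. It is a continuous version of $\mathbb E_\mu[F\mid g(1)=a]$. By the symmetry $X\mapsto-X$, the point $-1$ gives the same function. Hence
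$$\mathbb EF(f)=\gamma(d)+\sum_{\epsilon=\pm1}\Bigl(\mathbb EW(f(\epsilon))-\int_{\mathbb Z_p}W\Bigr)+O(n^{-3/4-1/400}).$$
By invariance, $W$ takes a constant value $W_j$ on $p^jU$. Put $w_d(j)=W_j-W_{j-1}$, so that $W(a)=W_0+\sum_{j\ge1}w_d(j)1_{p^j\mid a}$. This gives the formula of Theorem 2.

### The coefficients $w_d(j)$

Work in the factor $\Lambda=\mathbb Z_p[[T]]$ with $T=X-1$, and let $\rho$ count zeros in $p\mathbb Z_p$. Let $R'$ be the independent number of zeros in the other factors, and put $\phi(r)=\mathbb E\binom{r+R'}d$. Then $\phi(r)\ll2^r$. The difference $\delta(r)=\phi(r+2)-\phi(r)$ is nonnegative, and it is positive for $r\ge d$.

Let $u\in U$, $b\in\mathbb Z_p$ and $g\in\Lambda$ be independent and uniform. Put $G=b+Tg$, which is uniform in $\Lambda$, and
$$\Delta_j=\phi(\rho(TG))-\phi(\rho(p^ju+TG)).$$
Then $w_d(j)=\mathbb E\Delta_{j-1}-\mathbb E\Delta_j$ and $|\Delta_j|\ll2^{\nu(G)}\ll2^{\nu(g)}$. Write $j=2i+\iota$ with $\iota\in\{0,1\}$. Fix $\iota$ and an integer $M\ge1$, and let $i\to\infty$.

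*The range $v(b)<i-M$.* If $\Delta_j\ne0$, then $TG\in S_{2i}$. So some $x\in p\mathbb Z_p$ satisfies
$$v(xG(x))\ge2i,\qquad v(G(x)+xG'(x))\ge i.$$
The second expression is congruent to $b$ modulo $x$, so $t=v(x)<i-M$. It follows that $v(G(x))\ge2i-t$ and $v(G'(x))\ge i-t$. By (6) and a union bound over $x\bmod p^i$, this range contributes
$$\ll\sum_{t<i-M}p^{i-t}p^{-(2i-t)}p^{-(i-t)}\ll p^{-i-M}$$
to $\mathbb E|\Delta_j|$, with a constant independent of $M$.

*The range $v(b)\ge i-M$.* Substitute $b=p^ib'$, which scales Haar measure by $p^{-i}$. For almost every fixed $(u,b',g)$, for $a\in\{0,p^\iota u\}$ and for all large $i$, we claim that
$$\rho(p^{2i}a+p^ib'T+T^2g)=\rho(g)+\#\{y\in\mathbb Q_p:a+b'y+g(0)y^2=0\}.\tag{16}$$
Almost surely $s=v(g(0))$ is finite, the zeros of $g$ are simple by (7), and the quadratic has nonzero discriminant.

On $\{1\le v(T)\le s\}$, the series in (16) tends to $T^2g$, which has $\rho(g)$ zeros there, all simple. On $\{v(T)>s\}$ we have $v(g(T))=s$, so every zero lies in $p^{i-M-s}\mathbb Z_p$. After substituting $T=p^iy$ and dividing by $p^{2i}$, the series tends to the quadratic on $p^{-M-s}\mathbb Z_p$. This disc contains all roots of the quadratic in $\mathbb Q_p$. Stability now proves (16).

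For $m\ge0$, define
$$\omega(m)=\int_{\mathbb Q_p}\mathbb P\bigl(Y^2+b'Y+p^mu\text{ is irreducible over }\mathbb Q_p\bigr)\,db'.$$
Only $b'\in\mathbb Z_p$ contributes, and scaling gives $\omega(m+2)=\omega(m)/p$. By (16), $\Delta_j$ eventually equals $\delta(\rho(g))$ if the quadratic with $a=p^\iota u$ is irreducible, and $0$ otherwise. Dominated convergence, followed by $M\to\infty$, gives
$$\mathbb E\Delta_j=\mathbb E\bigl[\delta(\rho(g))\,\omega(j+s)\bigr]+o(p^{-j/2}).$$
Thus $w_d(j)=(b_d(j)+o(1))p^{-j/2}$, where
$$b_d(j)=p^{j/2}\,\mathbb E\Bigl[\delta(\rho(g))\bigl(\omega(j+s-1)-\omega(j+s)\bigr)\Bigr]\tag{17}$$
depends on $j$ only through its parity.

Eisenstein's criterion and Hensel's lemma give $\omega(1)=1/p$. Parametrizing split quadratics by their roots gives
$$1-\omega(0)=\frac p{2(p-1)}\int_{U^2}|x-y|_p\,dx\,dy=\frac{p^2-p-1}{2p(p+1)}.$$
Hence $1/p<\omega(0)<1$, so $\omega$ is strictly decreasing. By stability, $\rho(g)\ge d$ with positive probability. Therefore $b_d(j)>0$.

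For $d=1$ we have $\delta=2$ and $\mathbb P(s=k)=(1-1/p)p^{-k}$. Summing the geometric series in (17) gives $(p-1)/(p+1)$ for even $j$ and $(p-1)/\sqrt p$ for odd $j$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

Both models satisfy (1). Fourier inversion gives
$$p^j\,\mathbb P(p^j\mid f(\epsilon))-1=\sum_{\substack{-p^j/2<l\le p^j/2\\ l\ne0}}\mathbb E\,e\bigl(lf(\epsilon)/p^j\bigr).$$
In case (ii), pairing opposite terms and reindexing by $2l\bmod p^j$ turns this sum into
$$\sum_{0<|l|<p^j/2}(-1)^{l(n+1)}\cos^{n+1}(\pi l/p^j).$$

Put $y=p^j/\sqrt n$. In both cases the $l$-th term has modulus at most $e^{-c_1l^2/y^2}$, for some $c_1>0$ depending on the law. In case (i) this holds because the variance is positive and the lattice span is one. So the $j$-th term in Theorem 2 is
$$\ll n^{-3/4}y^{-3/2}\sum_{l\ge1}e^{-c_1l^2/y^2}\ll n^{-3/4}\min(y,y^{-1/2}).$$
The same bound holds for the $j$-th term of the sum in the corollary. In both sums, the indices with $y\notin[1/M,M]$ therefore contribute $O(M^{-1/2}n^{-3/4})$.

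For fixed $l$, and uniformly for $y\in[1/M,M]$, the second-order expansion of the characteristic function shows that the $l$-th term equals the $|l|$-th term of $\Theta(y^{-2})$, up to $o(1)$. The two signs of $l$ and the two signs of $\epsilon$ give the factor $4$. Letting $n\to\infty$ and then $M\to\infty$ proves the stated formula with an additive error $o(n^{-3/4})$.

Finally, $\Theta>0$ in case (i), and in case (ii) for odd $n$. In case (ii) for even $n$, $\Theta$ is an alternating series with decreasing terms and negative first term, so $\Theta<0$. All terms of the sum over $j$ thus have the same sign. The term with $1\le y<p$ has absolute value $\gg n^{-3/4}$, so the sum has exact order $n^{-3/4}$. ∎
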